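# Threshold of the clustering instability for particles driven by a locally averaged shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density equation for particles that move with the average of a sinusoidal shear flow, of wavenumber ω, over their neighbours within a distance R. The linear problem is analysed without expanding in R or discarding modes. Perturbations with the period of the flow can grow if and only if ωR exceeds a constant a\* ≈ 3.28, given by an explicit equation. No perturbation of any period grows when ωR ≤ 2.75, which disproves the proposed threshold ωR = 1/2. For a general radial averaging kernel, some sinusoidal flow destabilizes the uniform state if and only if the Fourier transform of the kernel takes a negative value. The distinction between the stable and unstable regimes is extended to the nonlinear equation.

## I. Introduction

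Tracers in an incompressible flow stay uniformly distributed, but particles whose velocity depends on their neighbours may aggregate. López [1] introduced a minimal example of such active transport, in which each particle takes the mean of the external velocities at the particles within a distance R. His simulations in a shear flow show a transition to clustering. He proposed that it occurs when 2R exceeds the length λ = (⟨v²⟩/⟨v′²⟩)^{1/2} of the flow. For a sinusoidal profile of zero mean this reads ωR ≥ 1/2.

In support of this proposal, the linearized density equation was expanded for small R and truncated. Three Fourier modes gave the condition ωR ≥ 2.5, five gave ωR ≥ 1.32, and the value 1/2 was conjectured in the limit of many modes. Interactions decaying with distance were left for future work. We know of no later treatment of either question.

Here we address both with the exact equation. The main tool is the continued-fraction method that Meshalkin and Sinai [2] devised for the Kolmogorov flow; see Ref. [3] for a recent inviscid version. The sign of the Fourier transform of a kernel is known to control clustering in nonlocal competition models [4,5]. There the linear problem is diagonal, whereas here the shear couples infinitely many modes. Our nonlinear instability argument is a convergent version of Grenier's expansion [6].

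Section II presents the model and the results. Section III derives the mode equations and the stability criteria, which are applied to the original model in Sec. IV and to general kernels in Sec. V. Section VI treats the nonlinear equation, and Sec. VII is a summary.

## II. Model of particles driven by an averaged shear flow. Results

Let K ≥ 0 be a radial kernel of unit integral on the plane, and let **v** = (0, v(x)) with v = U₀ + V₀ sin ωx. The particles obey

$$\dot{\mathbf x}_i=\frac{\sum_jK(\mathbf x_i-\mathbf x_j)\,\mathbf v(\mathbf x_j)}{\sum_jK(\mathbf x_i-\mathbf x_j)} .\tag{1}$$

The model of Ref. [1] has K constant on a disk of radius R.

The constant U₀ adds the same velocity to every particle and disappears in a moving frame. Clustering therefore cannot be governed by λ, which depends on U₀. We set U₀ = 0, measure lengths in units of R and times in units of R/V₀, and shift x so that

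$$v=\cos ax,\qquad a=\omega R .$$

Writing Kρ for the convolution, the density equation of Ref. [1] is

$$\partial_t\rho+\partial_y(\rho u)=0,\qquad u=\frac{K(v\rho)}{K\rho}.\tag{2}$$

We put ρ = 1 + ψ and work in a periodic box containing a whole number of periods of v. Convolutions act on the periodic extension, which agrees with Ref. [1] when the disk fits in the box. A perturbation is called *co-periodic* if it has period 2π/a in x.

Let F(r) be the Fourier transform of K at wavenumber r. For the disk, F(r) = 2J₁(r)/r.

**Result 1 (disk).** The equation

$$\min_{k\ge0}\Big\{F\big(\sqrt{a^2+k^2}\big)+F(a)\Big[1-F\big(\sqrt{4a^2+k^2}\big)\Big]\Big\}=0\tag{3}$$

has exactly one root a\* in (3.27, 3.29), and the following hold.

- (a) If 0 < a ≤ 2.75, every solution of the linearized equation, in every box, satisfies ‖ψ(t)‖₂ ≤ C(a)‖ψ(0)‖₂ for all t. For co-periodic solutions this holds for all 0 < a < a\*.
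- (b) Exponentially growing co-periodic modes exist if and only if a > a\*. For each such a they occur for an interval of streamwise wavenumbers, and hence in every sufficiently long box.

**Result 2 (any kernel).** If F ≥ 0 everywhere, there is no growing mode for any a in any box. If F is negative somewhere, there are growing modes for some a.

**Result 3 (nonlinear equation, disk).** Fix a box and let ‖ψ‖² = ∫[ψ² + (∂_yψ)²].

- (a) In the situations of Result 1(a), every smooth solution of Eq. (2) with ‖ψ(0)‖ = ε small satisfies ‖ψ(t)‖ ≤ Cε for 0 ≤ t ≤ c/ε.
- (b) If the box admits a growing mode, there are δ₀, γ > 0 and solutions of Eq. (2) with ‖ψ(0)‖ = O(ε) that reach ‖ψ‖₂ ≥ δ₀ at a time γ⁻¹ln(1/ε) + O(1).

All three thresholds obtained or conjectured in Ref. [1] thus lie inside the stable range. The simulations of that work, however, agree with Result 1. They used R = 0.1 and ω = 2πn, and found the transition at n ≈ 5, that is, a ≈ 3.14.

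## III. Exact mode equations. Criteria for stability and instability

### A. Linearization

Let μ = F(a), so that Kv = μv, and define

$$\Gamma\psi=K(v\psi)-\mu vK\psi,\qquad A=\mu v+\Gamma .$$

Since u = μv + Γψ/(1 + Kψ), Eq. (2) is equivalent to

$$\partial_t\psi+\partial_yA\psi=-\partial_yQ,\qquad Q=(\psi-K\psi)\,w,\qquad w=\frac{\Gamma\psi}{1+K\psi}.\tag{4}$$

Drop Q and insert $\psi=\sum_m\phi_m(t)e^{i(q+ma)x+iky}$. This gives $\dot\phi=-ikA\phi$, with

$$2(A\phi)_m=T_{m,m-1}\phi_{m-1}+T_{m,m+1}\phi_{m+1},\qquad T_{m,m'}=\kappa_m+\mu(1-\kappa_{m'}),\tag{5}$$

where

$$\kappa_m=F(r_m),\qquad r_m=\sqrt{(q+ma)^2+k^2}.$$

Below, m′ always means m ± 1. Modes with k = 0 are stationary. For k ≠ 0, growing modes correspond to nonreal eigenvalues of the real matrix A.

Because κ_m → 0, A is a compact perturbation of the self-adjoint operator μv. Its nonreal spectrum therefore consists of isolated eigenvalues, which move continuously under perturbations that are small in norm [7]. In particular, the set of unstable (a, k) is open.

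Let A^{(N)} be obtained by replacing T_{m,m′} with μ whenever max(|m|, |m′|) > N. Then A^{(N)} → A in norm. Hence a nonreal number is an eigenvalue of A exactly when it is a limit of eigenvalues of A^{(N)}.

### B. A conserved quadratic form

Suppose that μ > 0 and all T_{m,m′} > 0. Positive weights with

$$W_{m+1}/W_m=T_{m,m+1}/T_{m+1,m}$$

make WA symmetric, so Σ W_m|φ_m|² is conserved. The corresponding weights for A^{(N)} are constant at both ends, so A^{(N)} is similar to a self-adjoint operator. Consequently **A has real spectrum**.

For the disk we need a uniform version. Suppose the positivity holds for all k ≥ 0 and for all q, or for q = 0 in the co-periodic case. Since T → μ at large wavenumbers, T is then bounded away from zero, and

$$\ln\frac{T_{j,j+1}}{T_{j+1,j}}=(1+\mu^{-1})(\kappa_j-\kappa_{j+1})+O(\kappa_j^2+\kappa_{j+1}^2).$$

Normalize W_{−∞} = 1 and sum over j < m. The first term telescopes, and |F(r)| ≤ C(1 + r)^{−3/2}. Therefore

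$$|\ln W_m|\le C(a)\,(1+|k|)^{-3/2}.\tag{6}$$

The conserved form is thus equivalent to ‖ψ‖₂², uniformly in the box. Adding diffusion can only decrease this form.

### C. Two criteria for instability

Take q = 0 and k > 0, so that T_{−m,−m′} = T_{m,m′}. Set

$$b_m=T_{m,m+1}T_{m+1,m},\qquad \Delta=-b_0-\max(b_1,0).$$

Each of the following conditions implies a growing mode.

- **(I)** μ ≠ 0, b_m > 0 for m ≥ 2, $\sum_{m\ge2}|\ln(b_m/\mu^2)|<\infty$, and b₀ < 0 or b₁ < 0.
- **(II)** For some B > 0, b_m ≥ −B for all m ≥ 2, and Δ > 2B.

To prove this we solve 2A^{(N)}φ = iσφ with σ > 0. Let t\* > |μ| be the positive root of t = σ + μ²/t. Define

$$t_m=t_*\quad(m\ge N),\qquad t_m=\sigma+\frac{b_m}{t_{m+1}}\quad(1\le m<N).$$

If t_m > 0 for m ≥ 2, put φ₁ = 1 and φ_m = T_{m,m−1}φ_{m−1}/(it_m). This sequence decays geometrically and satisfies the rows m ≥ 2.

Its odd extension, with φ₀ = 0, is an eigenvector if t₁ = 0. Its even extension, with φ₀ = 2T_{0,1}/(iσ), is an eigenvector if σt₁ + 2b₀ = 0. Both expressions are positive for large σ. It therefore suffices to find σ₀ > 0, independent of N, at which one of them is negative, with t_m > 0 for m ≥ 2 and σ ≥ σ₀. The roots σ_N ≥ σ₀ are bounded, and a limit point gives a mode of A with growth rate kσ/2.

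Under (I), the t_m with m ≥ 2 are positive, and

$$|\ln(t_m/t_*)|\le|\ln(b_m/\mu^2)|+|\ln(t_{m+1}/t_*)| .$$

So t₂ stays between two positive constants as σ → 0, uniformly in N. For small σ it follows that t₁ < 0 if b₁ < 0, and that σt₁ + 2b₀ < 0 if b₀ < 0.

Under (II), take σ₀ = 2√B. Downward induction gives t_m ≥ σ/2 for m ≥ 2 and σ ≥ σ₀. At σ₀ we have σt₁ + 2b₀ ≤ 4B − 2Δ < 0. This proves both criteria.

Finally, T_{1,2} = T_{1,0} + μ(κ₀ − κ₂). Whenever b₀ < 0 this gives

$$\Delta\ge|T_{1,0}|\big(|T_{0,1}|-|T_{2,1}|\big)-|\mu|\,|\kappa_0-\kappa_2|\,|T_{2,1}|.\tag{7}$$

## IV. Averaging over a disk. Location of the transition

All decimal values below are values of Bessel functions, taken from standard tables [8] or interpolated from them. We have F′ = −2J₂/r. The first zeros of F are 3.8317, 7.0156, 10.1735, 13.3237 and 16.4706. Its extrema alternate in sign and decrease in modulus:

| r | 5.1356 | 8.4172 | 11.620 | 14.796 | 17.960 | 21.117 | 24.270 |
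|---|---|---|---|---|---|---|---|
| F | −0.13228 | 0.06448 | −0.04001 | 0.02792 | −0.02091 | 0.01641 | −0.01333 |

We call the first two abscissas j₁ and j₂.

The function J₁² + Y₁² is decreasing and lies between 2/(πr) and 2/(π√(r² − 1)) for r > 1 [9, §13.74]. Together with the Wronskian, this gives for r ≥ 7

$$F=E(r)\sin\theta(r),\qquad 1.595<r^{3/2}E<1.605,\qquad \sqrt{1-r^{-2}}<-\theta'<1,\tag{8}$$

with E decreasing. The summability condition in (I) follows from this decay whenever the other conditions hold.

### A. Stability of all perturbations for a ≤ 2.75

Let s = r_{m′}, so that r_m ≤ s + a. If s ≥ 2.1, then

$$T_{m,m'}\ge F(2.75)[1-F(2.1)]-0.1323>0.009 .$$

If s ≤ 2.1, the decrease of F on [0, j₁] gives

$$T_{m,m'}\ge h(s):=F(2.75)[1-F(s)]+F(s+2.75).$$

Now F″ = 2(rJ₃ − J₂)/r². The ratio rJ₃/J₂ equals Σ 2r²/(j_n² − r²), summed over the positive zeros of J₂, so it increases on (0, j₁). Since F″(2.1) < 0 < F″(2.5), the function h is convex on [0, 2.1].

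At s = 1.7 we have h > 0.0015 and −0.003 < h′ < 0. The tangent there is positive on [0, 2.1], and hence so is h. All entries are therefore positive, and Eq. (6) proves the first part of Result 1(a).

### B. The co-periodic threshold

From now on q = 0. We examine the entries in turn.

*Entries with m ≥ 2, for 2.75 ≤ a ≤ 3.6.* Here r_m ≥ 2a and κ_{m′} ≤ max(μ, 0.0645). On the intervals [2.75, 3.1], [3.1, 3.3] and [3.3, 3.6] we obtain, respectively,

$$T_{m,m'}\ge0.156-0.133,\qquad 0.115-0.076,\qquad 0.049-0.041 .$$

All these entries are positive.

*The entry T_{0,1}, for 2.75 ≤ a ≤ 3.29.* We have μ ≥ F(3.29) > 0.13663. So T_{0,1} ≤ 0 requires κ₀ < 0 < κ₁. This forces r₁ > 7.01 and k > 6.1. Then κ₀ > −0.084 and κ₁ < 0.0645, which make T_{0,1} positive after all.

*The entry T_{1,0}, for 2.75 ≤ a ≤ 3.29.* If k ≥ 3.7, then either κ₀ ≤ F(3.7) < 0.0292 or r₁ > 7. In both cases T_{1,0} > 0.

If k ≤ 3.7, then r₁ < 5 and T_{1,0} decreases with a, so we may take a = 3.29. As a function of k², its second derivative is

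$$\frac{J_3(r_1)}{2r_1^3}-\mu\frac{J_3(k)}{2k^3}\ \ge\ \frac{J_3(5)}{250}-\frac{\mu}{96}>0,$$

because J₃(r)/r³ decreases on [0, 5]. At k² = 12 its value exceeds 0.0013 and its slope lies in (−0.0002, 0). The tangent there is positive on 0 ≤ k² ≤ 3.7², so again T_{1,0} > 0.

*The entry T_{1,2}.* This is the expression in braces in Eq. (3). For 2.75 ≤ a ≤ 3.27,

$$T_{1,2}\ge0.14248\,(1-0.0645)-0.13228>0 .$$

For 3.29 ≤ a ≤ 3.6, choose k so that r₁ = j₁. Then 7.6 < r₂ < 8.1 and

$$T_{1,2}\le0.13664\,(1-0.0418)-0.13227<0 .$$

For 3.27 ≤ a ≤ 3.29, only r₁ > 3.8 can give a nonpositive value. At fixed r₁ we have r₂² = r₁² + 3a². Using |F′(r)| ≤ 2/r,

$$\partial_aT_{1,2}=F'(a)(1-\kappa_2)-\frac{3a\mu F'(r_2)}{r_2}<-0.26+0.07<0 .$$

So the minimum in Eq. (3) changes sign exactly once in this interval, at a\*.

For a < a\* every entry is positive, which completes Result 1(a). At a = a\* there is no growing mode, since instability is an open condition. For a\* < a ≤ 3.6 some k > 0 has b₁ < 0, while b_m > 0 for m ≥ 2, so criterion (I) gives instability.

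### C. Instability for every a ≥ 3.6

The two factors of b_m differ by (1 + μ)(κ_m − κ_{m+1}). For m ≥ 2, Eq. (8) and μ < 0.0645 therefore give

$$-b_m\le\tfrac14(1+\mu)^2(\kappa_m-\kappa_{m+1})^2\le0.22\,a^{-3}.$$

Criterion (II) thus applies as soon as

$$\Delta>0.44\,a^{-3}.\tag{9}$$

**Long waves.** Suppose that μ < −1.1a⁻³. As k → 0 we have κ₀ → 1 and κ₁ → μ. In this limit

$$T_{1,0}=\mu,\qquad T_{0,1}>0.85,\qquad |T_{2,1}|<0.215,\qquad |\kappa_0-\kappa_2|<1.05 .$$

Equation (7) gives Δ > 0.4|μ|, so (9) holds for small k > 0.

This case includes the intervals [4, 6.9] and [10.2, 13.2], as one sees from the monotonicity of F between its extrema and the values

$$F(4)<-0.033,\quad F(6.9)<-0.010,\quad F(10.2)<-0.0012,\quad F(13.2)<-0.004 .$$

**The remaining values below 13.2.** In each row of the following table, the ranges of μ and κ₁ come from the monotonicity of F between extrema. The last two columns then follow from Eq. (5).

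| a | k | μ | κ₀ | κ₁ | T_{0,1} | T_{1,0} |
|---|---|---|---|---|---|---|
| [3.6, 4] | 0.8π | [−0.0331, 0.0531] | 0.3929 | [−0.125, −0.091] | > 0.35 | < −0.058 |
| [6.9, 7.3] | 5 | [−0.0102, 0.0227] | −0.1310 | [0.0575, 0.0645] | < −0.108 | > 0.045 |
| [7.3, 9.7] | 4.5 | [0.0226, 0.0645] | −0.1027 | > −0.0229 | < −0.03 | > 0.001 |
| [9.7, 9.9] | 7.2 | [0.0138, 0.0241] | 0.0151 | < −0.0315 | > 0.028 | < −0.007 |
| [9.9, 10] | 7.6 | [0.0086, 0.0139] | 0.0419 | < −0.0236 | > 0.050 | < −0.0102 |
| [10, 10.2] | 7.6 | [−0.0013, 0.0087] | 0.0419 | < −0.0199 | > 0.0405 | < −0.0115 |

In every row b₀ < 0.

- In row 1, κ₂ > 0.041, and in rows 5 and 6, κ₂ > 0.01. In these rows T_{1,2} < 0 < T_{2,1}, so Δ = −b₀. It exceeds 0.020, 0.00051 and 0.00046, respectively, which gives (9).
- In row 2, |T_{2,1}| < 0.051 and |μ||κ₀ − κ₂| < 0.004. Equation (7) gives Δ > 0.0023, and (9) holds.
- In rows 3 and 4, the κ_m with m ≥ 2 lie in (−0.021, 0.028) and (−0.0134, 0.0165), respectively. Hence T_{m,m′} > 0 for m, m′ ≥ 2, and criterion (I) applies.

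**The range a ≥ 13.2 with μ ≥ −1.1a⁻³.** By Eq. (8), the phase θ = θ(a) may be taken in [−0.2/a, π + 0.2/a]. Let g = E(r₁)/E(a) ≤ 1, and let δ be the decrease of the phase between a and r₁. Then

$$0.997(r_1-a)\le\delta\le r_1-a=\frac{k^2}{r_1+a},$$

$$T_{1,0}=E(a)\,S(\theta),\qquad S(\theta)=(1-\kappa_0)\sin\theta+g\sin(\theta-\delta).$$

Also |μ|, |κ₁| < 0.028 and |T_{2,1}| ≤ 2.22a^{−3/2}. The last term of Eq. (7) is therefore at most 3.57|κ₀ − κ₂|a⁻³.

*Case θ ≥ 8/a.* Take k = j₁. Then g ≥ 0.89 and 12.6 ≤ aδ ≤ 13.19. At fixed g and δ,

$$aS(8/a)\ge1.132\times0.939\times8-5.19>3.3,$$

$$aS(\pi+0.2/a)\ge0.89\times0.84\times12.4-0.23>3.3 .$$

A sinusoid that is positive at both ends of an interval shorter than π is concave on that interval. Hence S > 3.3/a throughout.

Moreover T_{0,1} < −0.103, |T_{2,1}| < 0.041 and |κ₀ − κ₂| < 0.145. Equation (7) gives

$$a^3\Delta\ge1.595\times3.3\times0.062\,\sqrt a-0.52>0.6 .$$

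*Case θ < 8/a.* The phase decreases through zero at 16.4706, and Eq. (8) shows that this case requires a ≥ 15.8. Take k = j₂. Then g ≥ 0.82 and 25/a ≤ δ − θ ≤ 2.12, so sin(δ − θ) ≥ 13.4/a. Therefore

$$-aS\ge0.82\times13.4-0.936\times8>3.4 .$$

Here −0.0003 < μ < 0.013, so T_{0,1} > 0.064, |T_{2,1}| < 0.023 and |κ₀ − κ₂| < 0.074. Equation (7) gives

$$a^3\Delta\ge1.595\times3.4\times0.041\,\sqrt a-0.27>0.6 .$$

Condition (9) holds in both cases, and Result 1 is proved.

### D. The box used in the simulations

With R = 0.1 in the unit square, a = 0.2πn and k is a multiple of 0.2π.

- For 1 ≤ n ≤ 4 the uniform state is stable by Sec. IV A.
- For n = 6 it is unstable by the first row of the table.
- For 7 ≤ n ≤ 10, take k = 0.2π. Then T_{1,0} < −0.064, T_{0,1} > 0.8, |T_{2,1}| < 0.215 and |κ₀ − κ₂| < 1. Equation (7) gives Δ > 0.008, so (9) holds and the state is unstable.

The change therefore takes place at n = 5 or n = 6, where Ref. [1] observed it.

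## V. Interactions decaying with distance

We now prove Result 2. Suppose first that F ≥ 0, and recall that F(r) < 1 for r > 0. If μ > 0, all entries in Eq. (5) are positive for k ≠ 0, and Sec. III B applies. If μ = 0, then A = Kv. Its nonzero spectrum is that of the self-adjoint operator K^{1/2}vK^{1/2}. In neither case is there a growing mode.

Suppose instead that F(k₀) = −f < 0. The function F is continuous, equals 1 at the origin and tends to zero. So for each η in (0, 1) there is a largest a with |F(a)| = η. Choose this a and q = 0.

For m ≥ 1 we then have |κ_m| ≤ η and |b_m| ≤ 9η². By criterion (II), it suffices to find k with −b₀ > 27η².

- If μ = −η, let k → 0. Then −b₀ → η(1 − η − η²).
- If μ = η, take k = k₀. Then T_{1,0} ≥ fη and T_{0,1} ≤ −f + 2η, so −b₀ ≥ fη(f − 2η).

For small η the criterion holds in both cases, which proves Result 2.

Thus Gaussian averaging gives no growing mode for any sinusoidal flow. For kernels proportional to (1 − r/R)₊^ν, the theorem of Askey and Golubov states that the planar Fourier transform is nonnegative exactly when ν ≥ 3/2 (see Ref. [10]). A weight that decreases linearly to zero therefore allows the instability, while a quadratic one excludes it.

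The instability comes from the negative values of F. For the disk these first occur at wavenumbers above 3.8/R, which an expansion for perturbations varying slowly on the scale R does not describe.

## VI. Nonlinear evolution of the density

On the harmonic e^{iky}, the disk average acts as convolution in x with

$$K_k(x)=\frac{2\sin\big(k\sqrt{1-x^2}\big)}{\pi k}\quad(|x|<1),\qquad |K_k|\le\frac2\pi\min(1,|k|^{-1}).\tag{10}$$

### A. Stable regime

By Eq. (10) and the Cauchy–Schwarz inequality, Kψ and Γψ have H² norms in y bounded by C‖ψ‖, uniformly in x. The same holds for w when ‖ψ‖ is small. In particular, ‖Q‖ ≤ C‖ψ‖².

Consider

$$\mathcal E=\sum(1+k^2)\,W\,|\hat\psi|^2,$$

summed over all wavevectors, with the weights of Sec. III B. It is equivalent to ‖ψ‖², and the linear part of Eq. (4) conserves it.

In the contribution of ∂_yQ, write W = 1 + (W − 1). By Eq. (6), k(W − 1) is bounded, so the second part is at most C‖ψ‖‖Q‖. In the first part, the term wKψ of Q has two y derivatives and contributes O(‖ψ‖³). For the term wψ, integration by parts gives

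$$\int\big[\psi\,\partial_y(w\psi)+\psi_y\,\partial_y^2(w\psi)\big]=\int\Big[\tfrac12w_y\psi^2+\tfrac32w_y\psi_y^2+w_{yy}\psi\psi_y\Big].$$

This is also O(‖ψ‖³), by the one-dimensional Sobolev inequality in y. Hence $|d\mathcal E/dt|\le C\mathcal E^{3/2}$ while $\mathcal E$ is small. Integrating proves Result 3(a).

### B. Unstable regime

For ψ = Σ ψ_k(x)e^{iky}, use the algebra norm |ψ|_X = Σ max_x|ψ_k|. In this norm K and Γ are bounded by 1 and 2. By Eq. (10), ∂_yΓ is bounded by some M.

On each harmonic, Γ is compact and maps square-integrable functions of x to continuous ones. Eigenfunctions with positive growth rate are therefore continuous, and the supremum γ\* of the growth rates is at most M. Choose a mode φ(x)e^{iky+Λt} with γ = Re Λ > γ\*/2.

With z = εe^{Λt}, we seek a solution

$$\psi=\sum_{p+p'\ge1}z^p\bar z^{p'}\psi_{pp'},\qquad \psi_{10}=\phi e^{iky},\qquad\psi_{01}=\overline{\psi_{10}},$$

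where ψ_{pp′} lies in the harmonic (p − p′)k. For ℓ = p + p′ ≥ 2, Eq. (4) becomes

$$(p\Lambda+p'\bar\Lambda+\partial_yA)\,\psi_{pp'}=-\partial_yQ_{pp'},$$

and Q_{pp′} involves only lower orders.

Since ℓγ > γ\*, the operator on the left is invertible by the Fredholm alternative. For ℓγ ≥ 2M its inverse has norm at most 2/(ℓγ). This compensates the derivative on the right, whose norm is at most ℓ|k|. Only finitely many other pairs (p, p′) occur, so |ψ_{pp′}|_X ≤ C|Q_{pp′}|_X with a single constant C.

The nonlinearity Q has the majorant 4s²/(1 − s). Hence the series Σ|ψ_{pp′}|_X ζ^{p+p′} is majorized by the analytic solution, vanishing at ζ = 0, of

$$s=2|\psi_{10}|_X\,\zeta+\frac{4Cs^2}{1-s}.$$

For |z| up to some fixed z₀ > 0, the series for ψ and its t and y derivatives therefore converge. They give an exact real solution

$$\psi=2\,\mathrm{Re}\big(z\phi e^{iky}\big)+O(|z|^2).$$

Taking z₀ small ensures that ρ > 0 and ‖ψ‖₂ ≥ c|z|. This solution has size O(ε) initially and reaches |z| = z₀ at t = γ⁻¹ln(z₀/ε). This proves Result 3(b).

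## VII. Summary

For particles driven by a locally averaged sinusoidal flow, the stability of the uniform density depends on ωR and on the Fourier transform of the averaging kernel. It does not depend on the mean velocity. For the disk, the uniform state is linearly stable against all perturbations when ωR ≤ 2.75, and unstable in long boxes for every ωR > a\* ≈ 3.28. The value a\* is the exact threshold for perturbations with the period of the flow. For general radial kernels, a negative value of the Fourier transform is necessary and sufficient for some sinusoidal flow to be destabilizing.

We have not decided whether perturbations of other periods can grow in the window 2.75 < ωR ≤ a\*. The results concern the density equation. They do not address fluctuations at finite particle number, the final shape of the clusters, or the second transition reported in Ref. [1] when R is comparable to the box.
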